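# Nonlinear Landau damping at the Penrose boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous equilibria of the screened Vlasov–Poisson system in $\mathbb R^d$, $d\ge3$, are known to be asymptotically stable if they satisfy the Penrose condition. At the threshold of a long-wave instability there is still no growing mode, but this condition fails. We prove that nonlinear Landau damping persists at nondegenerate thresholds whose marginal directions form a subspace of codimension $m$ with $d+m\ge4$. The density then decays like $t^{-(d+m)/3}$ instead of $t^{-d}$ and has a self-similar limit. In $\mathbb R^3$ this covers two Maxwellian ion beams at their critical speed and all anisotropic Maxwellians at the Jeans threshold.

## 1. Introduction

The screened Vlasov–Poisson system
$$
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_v(\mu+f)=0,\qquad E=-\nabla\phi,\qquad (1-\Delta)\phi=\sigma\rho+g(\phi),\tag{1.1}
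$$
with $\rho=\int f\,dv$, $t\ge0$, and $x,v\in\mathbb R^d$, governs perturbations $f$ of a homogeneous equilibrium $\mu(v)$ of a collisionless gas. The force is repulsive for $\sigma=1$ and attractive for $\sigma=-1$. We take $\mu$ to be a real Schwartz function and $g$ to be smooth with $g(0)=g'(0)=0$. The choice $g=0$ is the Vlasov–Yukawa system. The choice $\sigma=1$, $g(\phi)=\phi-\nu(e^{\phi/\nu}-1)$, $\nu=\int\mu$, describes ions surrounded by massless electrons.

Modes $e^{ik\cdot x+\lambda t}$ of the linearized system correspond to zeros of $r^2+P(z,\theta)$, where $r=|k|$, $\theta=k/r$, $z=\lambda/r$, and
$$
P(z,\theta)=1+\sigma\int_0^\infty e^{-zs}s\,\widehat\mu(s\theta)\,ds .\tag{1.2}
$$
The Penrose condition, cf. [14, 13], reads
$$
|r^2+P(z,\theta)|\gtrsim r^2+1\qquad\text{for } r\ge0,\ |\theta|=1,\ \operatorname{Re}z\ge0.\tag{P}
$$

Nonlinear Landau damping was established on the torus in [13]. In $\mathbb R^d$, $d\ge3$, it was proved under (P) in [2] by Fourier methods. A Lagrangian proof in [6] gave the free transport rate $\|\rho\|_\infty\lesssim t^{-d}$ up to a logarithm. In [9] the logarithm was removed and the term $g$ was included, and in [8] the passage from large tori to the whole space was analyzed. All these results assume (P). For the unscreened system (P) fails for another reason, namely oscillating Langmuir waves; see [11, 10] for nonlinear results in that setting.

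When a parameter of $\mu$ is varied, the two-stream and Jeans instabilities set in through a zero of $r^2+P$ at $r=0$. To our knowledge, nonlinear damping has not been proved for such a threshold equilibrium of (1.1). We replace (P) by the following hypothesis. There are a subspace $W\neq\{0\}$ of codimension $m\ge 0$ and a vector $c\in\mathbb R^d$ such that
$$
|r^2+P(z,\theta)|\asymp r^2+\min\big\{1,\ |z+ic\cdot\theta|+|\theta_\perp|^2\big\}\qquad\text{for } r\ge0,\ |\theta|=1,\ \operatorname{Re}z\ge0.\tag{H}
$$
Here $y=y_\parallel+y_\perp$ denotes the splitting $\mathbb R^d=W\oplus W^\perp$. A single marginal direction corresponds to $m=d-1$, and an isotropic threshold to $m=0$.

Under (H) there is a slow mode with damping rate as small as $|k|^3$. It dominates free transport and amplifies every source term by a growing factor. Moreover, the field may decay so slowly that particle positions do not stay at bounded distance from free trajectories. Nevertheless the following holds.

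**Theorem 1.1.** *Let $d\ge3$, assume* (H), *and let $n:=d+m\ge4$. There are $\varepsilon_0,C>0$ such that for every Schwartz function $f_0$ with*
$$
\varepsilon:=\max_{|\beta|\le2}\ \sup_{x,v}\ \langle x\rangle^{d+1}\langle v\rangle^{d+1}|\partial_{x,v}^\beta f_0|\le\varepsilon_0
$$
*the solution of* (1.1) *with $f|_{t=0}=f_0$ is global and has the following properties.*

*(i) For $t\ge0$ and $0\le j\le3$,*
$$
\|f(t)\|_\infty\le C\varepsilon,\qquad\|\rho(t)\|_\infty\le C\varepsilon\langle t\rangle^{-n/3},\qquad\|\nabla^j\phi(t)\|_\infty\le C\varepsilon\langle t\rangle^{-(n+j)/3}.
$$

*(ii) There is an $f_\infty\in L^3(\mathbb R^{2d})$ with $\|f(t,x+tv,v)-f_\infty\|_{3}\le C\varepsilon\langle t\rangle^{-1/6}$.*

*(iii) As $t\to\infty$, the function $t^{n/3}\phi(t,ct+t^{1/3}y_\parallel+t^{2/3}y_\perp)$ converges uniformly in $y$ to the profile $\Psi$ given in* (A.2). *There are arbitrarily small data with $\Psi\ne0$, so the rate $t^{-n/3}$ is optimal.*

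Let $M$ be the standard Gaussian of mass one. The two classical examples are as follows; for the linear theory of the first see [3].

**Corollary 1.2.** *Let $d\ge3$.*

*(a) Let $\sigma=1$ and $\mu=\frac\nu2\big(M(v-ue_1)+M(v+ue_1)\big)$ with $\nu>0$, $u\ge0$. There is a number $\nu_*$, numerically about $3.51$, such that* (P) *holds for all $u$ if $\nu<\nu_*$. If $\nu>\nu_*$, there is a critical speed $u_c$ such that* (P) *holds for $u<u_c$ and growing modes exist for $u>u_c$. For $u=u_c$, Theorem 1.1 applies with $n=2d-1$.*

*(b) Let $\sigma=-1$, and let $\mu$ be a centered Gaussian of mass $\nu$ and covariance matrix $\Sigma>0$. At the Jeans threshold, where $\nu$ is the smallest eigenvalue of $\Sigma$, Theorem 1.1 applies unless $d=3$ and $\Sigma$ is a multiple of the identity.*

Together with [2, 6, 9], part (a) shows that for every $\nu\neq\nu_*$ the beams are nonlinearly damped whenever there is no growing mode. In $\mathbb R^3$ the rate drops from $t^{-3}$ to $t^{-5/3}$ at $u=u_c$.

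Hypothesis (H) does not cover thresholds at a nonzero wave number or curved sets of marginal directions, which occur for $\nu=\nu_*$. For the case excluded in (b), we show in Appendix C that damping fails for some data which are small in $L^1\cap L^\infty$. Whether it also fails for data which are small in the norm of Theorem 1.1 remains open.

The proof combines two methods. The slow mode is handled by an $L^1$-$L^\infty$ scheme in Fourier space with time-weighted norms, as in the theory of diffusive stability [12] and its degenerate version at the Eckhaus boundary [4]. The particles are handled by characteristics, as in [1, 6]. The dyadic treatment of the resolvent also follows [6], and time-integrated Fourier norms of the density appear in [2]. The additional ingredients are anisotropic kernel bounds under (H) and the velocity averages of Lemma 4.1. These make the nonlinear source irrelevant, with a margin of almost $t^{-1/3}$, without requiring the trajectories to be close to free ones.

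Section 2 derives the equation for the potential and explains the exponents. The kernel, free transport, and the characteristics are estimated in Section 3. Parts (i) and (ii) of the theorem are proved in Section 4, part (iii) in Appendix A, and the corollary in Appendix B.

**Notation.** We set $\widehat u(k)=\int e^{-ik\cdot x}u(x)\,dx$ and $\langle y\rangle=1+|y|$. We write $\|\cdot\|_p$ for the $L^p$-norm, $D=\nabla_{x,v}$, and $w$ for the kernel of $(1-\Delta)^{-1}$. Tensors carry the Euclidean norm. The constants in $\lesssim$ and $\asymp$ depend only on $d$, $\mu$, and $g$. We fix $\eta=1/50$.

## 2. The linear structure and some formal considerations

### 2.1 The equation for the potential

Replacing $f$ by $f(t,x+ct,v+c)$ and $\mu$ by $\mu(v+c)$ turns $P(z,\theta)$ into $P(z-ic\cdot\theta,\theta)$. We therefore assume $c=0$ from now on. Put
$$
h=E\cdot\nabla_vf,\qquad(\mathcal T(t)u)(x)=\int u(x-tv,v)\,dv,
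$$
and define the source
$$
S(t)=\sigma\mathcal T(t)f_0-\sigma\int_0^t\mathcal T(t-\tau)h(\tau)\,d\tau+g(\phi(t)).\tag{2.1}
$$
Duhamel's formula for (1.1) shows that
$$
S(t)=\sigma\rho(t)+g(\phi(t))+\sigma\int_0^t\mathcal T(t-s)\big(E(s)\cdot\nabla\mu\big)\,ds.\tag{2.2}
$$
In Fourier space this is the Volterra equation
$$
(1+r^2)\widehat\phi(t,k)+\sigma\int_0^t(t-s)r^2\,\widehat\mu((t-s)k)\,\widehat\phi(s,k)\,ds=\widehat S(t,k).
$$
For $k\ne0$ let
$$
\widehat G(t,k)=\frac1{2\pi}\int_{\mathbb R}e^{i\zeta t}q\,d\zeta,\qquad q=\frac1{r^2+P(i\omega,\theta)}-\frac1{1+r^2},\qquad\omega=\frac\zeta r.\tag{2.3}
$$
By (H), $q$ extends holomorphically to $\operatorname{Re}z>0$, where it is $O(|z|^{-2})$. Hence $\widehat G$ vanishes for $t<0$, and the Laplace transform gives
$$
\phi(t)=w*S(t)+\int_0^tG(t-s)*S(s)\,ds.\tag{2.4}
$$

### 2.2 Counting decay rates

This subsection is formal and is not used in the proofs. Near its zero, $r^2+P$ is approximately $r^2+Q(\theta_\perp)+\alpha z$ with a quadratic form $Q$. The slow mode thus has $\lambda\approx-r(r^2+Q(\theta_\perp))/\alpha$, which suggests
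$$
k_\parallel\sim t^{-1/3},\qquad k_\perp\sim t^{-2/3},\qquad\nabla^j\phi\sim t^{-(n+j)/3}.
$$

Two nonlinear effects have to be compared with these rates. First, the resolvent amplifies $S$ by $r^{-2}\sim t^{2/3}$, so $S$ should decay faster than $t^{-(n+2)/3}$. Second, neighboring trajectories separate according to $y''=\nabla E\,y$. The critical size of the coefficient in this equation is $t^{-2}$. Hence the focusing of particles is irrelevant for $n>4$, marginal for $n=4$, and relevant for $n=3$.

## 3. Preparations

### 3.1 Estimates for the kernel

Fix a large $N$ and put $\Gamma(y)=y^{-1/4}\langle y\rangle^{-N}$. Let $\gamma(k)=|k_\parallel|^3+|k_\perp|^{3/2}$ for $|k|\le1$ and $\gamma(k)=|k|$ for $|k|>1$.

**Lemma 3.1.** *For $t>0$ and $j=0,1,2$,*
$$
|\widehat G(t,k)|\lesssim|k|\,\Gamma(t\gamma(k)),\qquad\|\nabla^jG(t)\|_1\lesssim\langle t\rangle^{-(j+1)/3}.
$$

**Proof.** Let $a=r^2/(1+r^2)+|\theta_\perp|^2$ and $\Lambda=(a^2+\omega^2)^{1/2}$. Hypothesis (H) and integration by parts in (1.2) give
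$$
|r^2+P(i\omega,\theta)|\asymp(1+r^2)\min(1,\Lambda),\qquad|\partial_\omega^l\partial_\theta^\beta(P(i\omega,\theta)-1)|\lesssim\langle\omega\rangle^{-2-l}.\tag{3.1}
$$
With a smooth dyadic partition of unity we write $q=\sum q_{\kappa,\ell}$, where $r/\kappa$ and $\Lambda/\ell$ lie in $[\frac12,2]$ on the support of $q_{\kappa,\ell}$. Only $\ell\gtrsim\min(1,\kappa^2)$ occurs. We rescale by
$$
\zeta=\kappa\ell\,\Omega,\qquad k=\kappa(\xi_\parallel+\ell_1\xi_\perp),\qquad\ell_1=\min(1,\ell)^{1/2}.
$$
In the variables $(\Omega,\xi)$ the supports are uniformly bounded. On them, $r/\kappa$, $\theta$, $\theta_\perp/\ell_1$, $\omega/\ell$, and $\Lambda/\ell$ are uniformly bounded together with all derivatives.

We claim that $q_{\kappa,\ell}$ and all its derivatives in $(\Omega,\xi)$ are $O(\langle\kappa\rangle^{-4}\ell^{-1}\langle\ell\rangle^{-1})$. Since
$$
q=\frac{1-P}{(1+r^2)(r^2+P)},
$$
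this follows from (3.1) if $\ell\ge1/8$. If $\ell<1/8$, then $\kappa^2\lesssim\ell$ and $|\theta_\perp|\le1/2$. By (H) we have $P(0,\theta)=O(|\theta_\perp|^2)$, so Taylor's formula gives
$$
P(i\omega,\theta)=\omega P_1(\omega,\theta)+\theta_\perp\cdot P_2(\theta)\theta_\perp
$$
with smooth $P_1,P_2$. Hence $\ell^{-1}(r^2+P)$ is bounded with all derivatives. Its modulus is bounded below by (3.1), and the claim follows.

Now we integrate by parts in $\Omega$. As a function of $\xi$, the corresponding piece $\widehat G_{\kappa,\ell}(t)$ has bounded support, and it is bounded with its derivatives by a multiple of
$$
\kappa\langle\kappa\rangle^{-4}\langle\ell\rangle^{-1}\langle\kappa\ell t\rangle^{-N-1}.\tag{3.2}
$$
For fixed $k$ only $\kappa\asymp r$ and $\ell\ge a/2$ contribute, so $|\widehat G|\lesssim r\,\Gamma(tra)$. Moreover $ra\gtrsim\gamma(k)$, because $r^3+|k_\perp|^2/r\gtrsim|k_\perp|^{3/2}$. This proves the first estimate.

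The $L^1$-norm of an inverse Fourier transform is unchanged by invertible linear substitutions in $k$. Thus $\|\nabla^jG_{\kappa,\ell}(t)\|_1$ is bounded by a multiple of $\kappa^j$ times (3.2). For $t\le1$ the sum over $\kappa,\ell$ is $\lesssim\sum_\kappa\kappa^{j+1}\langle\kappa\rangle^{-4}\langle\log\kappa\rangle\lesssim1$. For $t\ge1$ it is
$$
\lesssim\sum_{\kappa\le1}\kappa^{j+1}\Gamma(t\kappa^3)+\sum_{\kappa>1}\Gamma(t\kappa)\lesssim t^{-(j+1)/3}.\qquad\square
$$

### 3.2 Estimates for free transport

For a Schwartz function $u(x,v)$ let
$$
[u]=\sup_{k\in\mathbb R^d,\ |\theta|=1}\int_0^\infty|\widehat u(k,y\theta)|\,dy.
$$
The Fourier transform of $\mathcal T(t)u$ is $\widehat u(k,tk)$. Therefore
$$
|k|\int_0^\infty|\widehat{\mathcal T(t)u}(k)|\,dt\le[u].\tag{3.3}
$$

**Lemma 3.2.** *We have $|\nabla\mathcal T(t)u|\lesssim\langle t\rangle^{-1}\mathcal T(t)|Du|$ pointwise, and*
$$
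[u]\lesssim\|u\|_1+\|\nabla_vu\|_1^{1-\eta}\,\|\langle v\rangle^d\nabla_vu\|_{L^1_xL^\infty_v}^{\eta}.
$$

**Proof.** The first estimate follows from $\nabla\mathcal T(t)u=\mathcal T(t)\nabla_xu=t^{-1}\mathcal T(t)\nabla_vu$. For the second, let $\psi(s)$ be the integral of $e^{-ik\cdot x}u$ over $\{v\cdot\theta=s\}$, so that $\widehat u(k,y\theta)=\widehat\psi(y)$. With $p=1/(1-\eta)$, the inequalities of Hölder and Hausdorff–Young give
$$
\|\widehat\psi\|_1\lesssim\|\psi\|_1+\|\psi'\|_p\le\|\psi\|_1+\|\psi'\|_1^{1-\eta}\|\psi'\|_\infty^\eta.
$$
It remains to note that $\psi'$ is the same integral with $\theta\cdot\nabla_vu$ in place of $u$, and that $\langle v\rangle^{-d}$ has bounded integrals over hyperplanes. $\square$

### 3.3 Estimates for the characteristics

The local theory for (1.1) is standard. For small $\rho$ the field equation has a unique small solution $\phi$, and $E$ is one derivative smoother than $\rho$. Weighted energy estimates then give a unique maximal solution $f\in C([0,T_*),\mathcal S)$, which can be continued as long as $\|\phi\|_{W^{3,\infty}}$ stays below a fixed small constant.

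For $T<T_*$ we set
$$
\delta=\delta(T)=\sup_{0\le t\le T}\Big(\sum_{j=0}^3\langle t\rangle^{(n+j)/3}\|\nabla^j\phi(t)\|_\infty+\sum_{j=1}^3\langle t\rangle^{j/3-\eta}\|\nabla^j\phi(t)\|_1\Big).
$$
This function is continuous, and $\delta(0)\lesssim\varepsilon$. Until Section 4.4 all times lie in $[0,T]$, and we assume $(2d+3)\delta\le\eta/2$. Since $n\ge4$,
$$
\|E(s)\|_\infty\le\delta\langle s\rangle^{-5/3},\qquad\|\nabla E(s)\|_\infty\le\delta\langle s\rangle^{-2},\qquad\|\nabla^2E(s)\|_\infty\le\delta\langle s\rangle^{-7/3}.\tag{3.4}
$$

Let $(X,V)(s)=(X,V)(s;\tau,x,v)$ solve $X'=V$, $V'=E(s,X)$, with value $(x,v)$ at $s=\tau$. Then $|V(s)-v|\lesssim\delta$ and
$$
f(\tau,x,v)=f_0(X(0),V(0))-\int_0^\tau E(s,X(s))\cdot\nabla\mu(V(s))\,ds.\tag{3.5}
$$
We first show that a field satisfying (3.4) cannot focus particles.

**Lemma 3.3.** *Let $s\le\tau\le t$ with $s<t$, and let $Y(s)=X(s;\tau,x-(t-\tau)v,v)$. For $H\in L^1(\mathbb R^d)$,*
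$$
\int|H(Y(s))|\,dv\le\langle t\rangle^{2d\delta}(t-s)^{-d}\|H\|_1.
$$

**Proof.** Continue $Y$ linearly to $[\tau,t]$, so that $Y(t)=x$ and $Y'(t)=v$. The difference $y$ of the curves belonging to $v_1\ne v_2$ satisfies
$$
|y''|\le\delta\langle s\rangle^{-2}|y|,\qquad y(t)=0,\qquad y'(t)=v_1-v_2.
$$
Let $b\in[0,2\delta]$ solve $b(1-b)=\delta$, and put
$$
U(s)=\frac{\langle t\rangle^{1-b}\langle s\rangle^b-\langle t\rangle^b\langle s\rangle^{1-b}}{1-2b}\ \ge\ \langle t\rangle^{-b}(t-s).
$$
The inequality follows from $1-p^{1-2b}\ge(1-2b)(1-p)$ for $p\in[0,1]$. We have $U''=-\delta\langle s\rangle^{-2}U$, $U(t)=0$, and $U'(t)=-1$.

On the maximal interval $(s_0,t)$ on which $y\ne0$ we have $|y|''\ge-\delta\langle s\rangle^{-2}|y|$. Thus $|y|'U-|y|U'$ is nondecreasing there. It tends to zero at $t$, so $|y|/U$ is nonincreasing and $|y(s)|\ge U(s)|v_1-v_2|$. This bound forces $s_0=0$. Hence $v\mapsto Y(s)$ is injective, and its Jacobian has modulus at least $U(s)^d$. $\square$

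**Lemma 3.4.** *For $j=1,2$ let $H_j(s,\cdot)=\sum_{i=0}^j\langle s\rangle^{(i-j)/3}|\nabla^iE(s,\cdot)|$. Then*
$$
|D^jf(\tau,x,v)|\lesssim\frac{\langle\tau\rangle^{3\delta}}{\langle v\rangle^{d+1}}\Big(\frac{\varepsilon\langle\tau\rangle^j}{\langle X(0)\rangle^{d+1}}+\int_0^\tau\big(\tau-s+\langle s\rangle^{1/3}\big)^jH_j(s,X(s))\,ds\Big),
$$
*and*
$$
\|H_j(s)\|_1\lesssim\delta\langle s\rangle^{\eta-(j+1)/3},\qquad\|H_j(s)\|_\infty\lesssim\delta\langle s\rangle^{-(n+j+1)/3}.\tag{3.6}
$$

**Proof.** The bounds (3.6) follow from the definition of $\delta$. If $|y''|\le\delta\langle s\rangle^{-2}|y|+F$ on $[0,\tau]$ with $F\ge0$, then Taylor's formula and Gronwall's inequality give
$$
|y(s)|\le\langle\tau\rangle^\delta\Big(|y(\tau)|+(\tau-s)|y'(\tau)|+\int_s^\tau(s'-s)F(s')\,ds'\Big).
$$
We apply this to the first derivatives of $X$ with $F=0$. We then apply it to the second derivatives, for which $F(s')\lesssim\langle\tau\rangle^{2\delta}\langle\tau-s'\rangle^2\langle s'\rangle^{-7/3}$ by (3.4). The derivatives of $V$ are obtained by integrating $y''$ once. The result is
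$$
\begin{aligned}
|DX(s)|&\lesssim\langle\tau\rangle^\delta\langle\tau-s\rangle,&|DV(s)|&\lesssim\langle\tau\rangle^\delta\big(1+\langle\tau-s\rangle\langle s\rangle^{-1}\big),\\
|D^2X(s)|&\lesssim\langle\tau\rangle^{3\delta}\langle\tau-s\rangle^2\langle s\rangle^{-1/3},\qquad&|D^2V(s)|&\lesssim\langle\tau\rangle^{3\delta}\langle\tau-s\rangle^2\langle s\rangle^{-4/3}.
\end{aligned}
$$
In particular,
$$
|D^jX(s)|+\langle s\rangle^{1/3}|D^jV(s)|\lesssim\langle\tau\rangle^{(2j-1)\delta}\big(\tau-s+\langle s\rangle^{1/3}\big)^j\langle s\rangle^{(1-j)/3}.
$$
Now differentiate (3.5) and use $\langle V(s)\rangle\asymp\langle v\rangle$. $\square$

## 4. Nonlinear decay estimates

### 4.1 The velocity averages

The pointwise bounds for the derivatives of $f$ grow in time, but the velocity averages decay. For $\tau\le t$ and $j=1,2$ let
$$
I_j(\tau,t)=\big\|\mathcal T(t-\tau)|D^jf(\tau)|\big\|_\infty.
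$$

**Lemma 4.1.** *For $\tau\le t/2$,*
$$
I_j\lesssim(\varepsilon+\delta)\langle t\rangle^{2\eta-d}\langle\tau\rangle^{2(j+1)/3}.\tag{4.1}
$$
*For $t/2\le\tau\le t$,*
$$
I_1\lesssim(\varepsilon+\delta)\frac{\langle t\rangle^{2\eta-2/3}}{t-\tau+\langle t\rangle^{1/3}},\qquad I_2\lesssim(\varepsilon+\delta)\langle t\rangle^{2\eta-1}.\tag{4.2}
$$

**Proof.** We use Lemma 3.3 and the $L^1$-bound in (3.6) if $t-s\ge\langle s\rangle^{1/3}$, and the $L^\infty$-bound otherwise. Since $n\ge d$, this gives
$$
\int\frac{H_j(s,Y(s))}{\langle v\rangle^{d+1}}\,dv\lesssim\delta\langle t\rangle^{2d\delta}\frac{\langle s\rangle^{\eta-(j+1)/3}}{(t-s+\langle s\rangle^{1/3})^d},\qquad\int\frac{dv}{\langle v\rangle^{d+1}\langle Y(0)\rangle^{d+1}}\lesssim\langle t\rangle^{2d\delta-d}.\tag{4.3}
$$
By Lemma 3.4,
$$
I_j\lesssim(\varepsilon+\delta)\langle t\rangle^{3\eta/2}\Big(\frac{\langle\tau\rangle^j}{\langle t\rangle^d}+\int_0^\tau\frac{(\tau-s+\langle s\rangle^{1/3})^j}{(t-s+\langle s\rangle^{1/3})^d}\,\frac{ds}{\langle s\rangle^{(j+1)/3}}\Big).
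$$
The first term in the bracket and the part $s\le t/2$ of the integral are $\lesssim\langle t\rangle^{-d}\langle\tau\rangle^{2(j+1)/3}\log(2+t)$. This proves (4.1), and it is compatible with (4.2) because $d\ge3$. If $\tau\ge t/2$, the remaining part is
$$
\lesssim\langle t\rangle^{-(j+1)/3}\int_{t/2}^\tau\big(t-s+\langle t\rangle^{1/3}\big)^{j-3}\,ds,
$$
which yields (4.2). $\square$

### 4.2 The source

We abbreviate $\varepsilon_1=\varepsilon+\delta^2$ and note that $\delta(\varepsilon+\delta)\le\varepsilon_1$.

**Lemma 4.2.** *The source satisfies*

a) $\ \sup_k|k|\int_0^T|\widehat S(s,k)|\,ds\lesssim\varepsilon_1$,

b) $\ \|\nabla S(t)\|_1\lesssim\varepsilon_1\langle t\rangle^{-1}$,

c) $\ \|\nabla^iS(t)\|_\infty\lesssim\varepsilon_1\langle t\rangle^{3\eta-(n+3+i)/3}$ *for* $i=0,1$,

d) $\ \|\nabla^2S(t)\|_1+\|\nabla^2S(t)\|_\infty\lesssim(\varepsilon+\delta)\langle t\rangle^3$.

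**Proof.** For a), b), and c) we use (2.1). Lemma 3.2 gives
$$
[f_0]\lesssim\varepsilon,\qquad\|\nabla\mathcal T(t)f_0\|_1\lesssim\varepsilon\langle t\rangle^{-1},\qquad\|\nabla^i\mathcal T(t)f_0\|_\infty\lesssim\varepsilon\langle t\rangle^{-d-i}.
$$
This suffices for the first term, since $n\le2d-1\le3d-3$. The last term is covered by
$$
|k|\,|\widehat{g(\phi)}|\le\|\nabla g(\phi)\|_1\lesssim\delta^2\langle t\rangle^{\eta-5/3},\qquad\|\nabla^ig(\phi)\|_\infty\lesssim\delta^2\langle t\rangle^{-(2n+i)/3}.\tag{4.4}
$$
It remains to treat the term containing $h$.

**a)** By (4.2), $I_j(\tau,\tau)\lesssim(\varepsilon+\delta)\langle\tau\rangle^{2\eta-1}$ for $j=1,2$. Therefore
$$
\|h(\tau)\|_1+\|Dh(\tau)\|_1\lesssim\|E(\tau)\|_{W^{1,1}}(I_1+I_2)(\tau,\tau)\lesssim\delta(\varepsilon+\delta)\langle\tau\rangle^{3\eta-4/3}.\tag{4.5}
$$
Lemma 3.4 also gives
$$
\|\langle v\rangle^d\nabla_vh(\tau)\|_{L^1_xL^\infty_v}\le\|E(\tau)\|_1\|\langle v\rangle^dD^2f(\tau)\|_\infty\lesssim\delta(\varepsilon+\delta)\langle\tau\rangle^2.
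$$
Since $(1-\eta)(3\eta-\frac43)+2\eta<-\frac65$, Lemma 3.2 yields
$$
[h(\tau)]\lesssim\delta(\varepsilon+\delta)\langle\tau\rangle^{-6/5}.\tag{4.6}
$$
Now a) follows from (3.3) and Fubini's theorem.

**b)** By Lemma 3.2 and (4.5), the contribution of $h$ is
$$
\lesssim\varepsilon_1\int_0^t\langle t-\tau\rangle^{-1}\langle\tau\rangle^{-5/4}\,d\tau\lesssim\varepsilon_1\langle t\rangle^{-1}.
$$

**c)** We have
$$
\begin{aligned}
\|\mathcal T(t-\tau)h(\tau)\|_\infty&\le\|E(\tau)\|_\infty I_1,\\
\|\nabla\mathcal T(t-\tau)h(\tau)\|_\infty&\lesssim\langle t-\tau\rangle^{-1}\big(\|E(\tau)\|_\infty I_2+\|\nabla E(\tau)\|_\infty I_1\big).
\end{aligned}
$$
By (4.2), the integral over $\tau\ge t/2$ is
$$
\lesssim\varepsilon_1\langle t\rangle^{2\eta-(n+3+i)/3}\int_{t/2}^t\langle t-\tau\rangle^{-1}\,d\tau.
$$
By (4.1), the integral over $\tau\le t/2$ is
$$
\lesssim\varepsilon_1\langle t\rangle^{2\eta-d-i}\int_0^{t/2}\langle\tau\rangle^{(3+2i-n)/3}\,d\tau\lesssim\varepsilon_1\langle t\rangle^{3\eta}\Big(\langle t\rangle^{-d-i}+\langle t\rangle^{3-d-(n+3+i)/3}\Big).
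$$
Both bounds are sufficient, because $d\ge3$ and $n\le3d-3$.

**d)** Here we use (2.2), which gives for $p=1,\infty$
$$
\|\nabla^2S(t)\|_p\lesssim\|\nabla^2\rho(t)\|_p+\delta^2+\int_0^t\|\nabla^2E(s)\|_p\,ds\lesssim\|\nabla^2\rho(t)\|_p+\delta\langle t\rangle.
$$
We have $\|\nabla^2\rho(t)\|_\infty\le I_2(t,t)$. For $p=1$ we integrate the bound of Lemma 3.4 over $(x,v)$. The flow preserves Lebesgue measure and $\langle V\rangle\asymp\langle v\rangle$, so (3.6) gives $\|D^2f(t)\|_1\lesssim(\varepsilon+\delta)\langle t\rangle^{2+3\delta+\eta}$. $\square$

### 4.3 The potential

We now insert Lemma 4.2 into (2.4).

**a) The instantaneous term.** The functions $w$ and $\nabla w$ are integrable. Splitting $w$ with a smooth cutoff at $|x|\approx1/R$ gives in addition
$$
\|\nabla^2(w*u)\|_p\lesssim\log R\,\|u\|_p+R^{-1}\|\nabla u\|_p\qquad(R\ge2,\ 1\le p\le\infty).
$$
We use this with $u=\nabla S$ and $R=K\langle t\rangle^{n+5}$, where $K\ge2$ will be chosen later. Parts b), c), and d) of Lemma 4.2 yield
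$$
\sum_{j=0}^3\langle t\rangle^{(n+j)/3+1/4}\|\nabla^j(w*S)\|_\infty+\sum_{j=1}^3\langle t\rangle^{1-\eta}\|\nabla^j(w*S)\|_1\lesssim\varepsilon_1\log K+\frac{\varepsilon+\delta}K.\tag{4.7}
$$

**b) The integral term in $L^1$.** For $j=1,2,3$ we put one derivative on $S$. By Lemma 3.1,
$$
\int_0^t\|\nabla^{j-1}G(t-s)\|_1\|\nabla S(s)\|_1\,ds\lesssim\varepsilon_1\int_0^t\frac{ds}{\langle t-s\rangle^{j/3}\langle s\rangle}\lesssim\varepsilon_1\langle t\rangle^{\eta-j/3}.\tag{4.8}
$$

**c) Recent times in $L^\infty$.** Let $t_0=t/2$ for $t\ge2$, and $t_0=0$ otherwise. Take $i=0$ for $j\le2$ and $i=1$ for $j=3$. Lemmas 3.1 and 4.2 c) give
$$
\int_{t_0}^t\|\nabla^{j-i}G(t-s)\|_1\|\nabla^iS(s)\|_\infty\,ds\lesssim\varepsilon_1\langle t\rangle^{4\eta-(n+j+1)/3}\le\varepsilon_1\langle t\rangle^{-(n+j)/3-1/4}.\tag{4.9}
$$

**d) Early times in $L^\infty$.** For $t\ge2$ there remains
$$
\phi_e(t)=\int_0^{t/2}G(t-s)*S(s)\,ds.
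$$
By Lemmas 3.1 and 4.2 a),
$$
|\widehat\phi_e(t,k)|\lesssim\varepsilon_1\Gamma(t\gamma(k)).\tag{4.10}
$$
For $|k|\le1$ we substitute
$$
k=t^{-1/3}\xi_\parallel+t^{-2/3}\xi_\perp,\qquad dk=t^{-n/3}\,d\xi,\qquad t\gamma(k)=|\xi_\parallel|^3+|\xi_\perp|^{3/2}.\tag{4.11}
$$
The region $|k|>1$ contributes $O(\varepsilon_1t^{-N})$. Hence, for $0\le j\le3$,
$$
\|\nabla^j\phi_e(t)\|_\infty\lesssim\varepsilon_1\int|k|^j\,\Gamma(t\gamma(k))\,dk\lesssim\varepsilon_1t^{-(n+j)/3}.\tag{4.12}
$$
This is the only term of leading order, and its estimate contains no loss. That is essential for $n=4$, where Lemma 3.3 uses the full rate $\langle s\rangle^{-2}$.

### 4.4 Closing the estimates

Adding (4.7), (4.8), (4.9), and (4.12), we find a constant $C_0\ge1$, independent of $T$ and $K$, with
$$
\delta(T)\le C_0\log K\,\big(\varepsilon+\delta(T)^2\big)+C_0K^{-1}\big(\varepsilon+\delta(T)\big).
$$
The choice $K=2C_0$ gives $\delta(T)\le C_1(\varepsilon+\delta(T)^2)$, where we may also assume $\delta(0)\le C_1\varepsilon$. If $\varepsilon_0$ is small, continuity implies $\delta(T)\le2C_1\varepsilon$ for all $T<T_*$. Hence $T_*=\infty$. The bounds for $\rho$ and $f$ follow from the field equation and from (3.5). This proves (i).

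For (ii), interpolation gives $\|E(\tau)\|_3\lesssim\varepsilon\langle\tau\rangle^{\eta-11/9}$. Next we take the $L^3_v$-norm in Lemma 3.4 and interpolate between (4.3), with $t=\tau$, and the $L^\infty$-bound in (3.6). Since $d\ge3$, we obtain
$$
\sup_x\|Df(\tau,x,\cdot)\|_{3}\lesssim\varepsilon\langle\tau\rangle^\eta\Big(1+\int_0^\tau\langle s\rangle^{\eta-14/9}\,ds\Big)\lesssim\varepsilon\langle\tau\rangle^\eta.
$$
Consequently,
$$
\big\|\partial_\tau[f(\tau,x+\tau v,v)]\big\|_3=\|E\cdot\nabla_v(\mu+f)\|_3\lesssim\varepsilon\langle\tau\rangle^{2\eta-11/9}\le\varepsilon\langle\tau\rangle^{-7/6}.
$$
Integration in $\tau$ proves (ii). $\square$

## Appendix A. The limit profile

We prove Theorem 1.1 (iii). By (4.7) and (4.9) we may replace $\phi$ by $\phi_e$. By (4.10) and dominated convergence, it suffices to find the limit of $\widehat\phi_e(t,k)$ when $k$ is given by (4.11) with fixed $\xi$ and $\xi_\parallel\ne0$.

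Let $\vartheta=\xi_\parallel/|\xi_\parallel|$ and
$$
\alpha=\partial_zP(0,\vartheta),\qquad Q=\lim_{y\to0}y^{-2}P\Big(0,\frac{\vartheta+y\xi_\perp}{|\vartheta+y\xi_\perp|}\Big),\qquad\beta=|\xi_\parallel|^2+\frac Q{|\xi_\parallel|^2}.
$$
Then $t^{2/3}\big(r^2+P(t^{-2/3}Z,\theta)\big)\to\beta+\alpha Z$ for $\operatorname{Re}Z\ge0$. By (H) we have $|\beta+\alpha Z|\gtrsim|\xi_\parallel|^2+|Z|$ in this half-plane. Thus $\alpha\ne0$ and $\operatorname{Re}(\beta/\alpha)>0$.

An integration by parts in (2.3) gives
$$
\frac{\widehat G(t',k)}r=\frac1{2\pi rt'}\int_{\mathbb R}e^{i\omega rt'}\frac{\partial_zP(i\omega,\theta)}{(r^2+P(i\omega,\theta))^2}\,d\omega.
$$
We substitute $\omega=t^{-2/3}\Omega$ and let $t\to\infty$ with $t'/t\to1$. By (3.1), the rescaled integrand is dominated by a multiple of $(|\xi_\parallel|^2+|\Omega|)^{-2}$. Hence
$$
\frac{\widehat G(t',k)}r\to\frac1{2\pi|\xi_\parallel|}\int_{\mathbb R}\frac{\alpha\,e^{i\Omega|\xi_\parallel|}}{(\beta+i\alpha\Omega)^2}\,d\Omega=\frac1\alpha e^{-|\xi_\parallel|\beta/\alpha}.\tag{A.1}
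$$
By Lemma 3.1, the left side stays bounded for $t/2\le t'\le t$.

The contribution of $h$ to $\widehat\phi_e(t,k)$ equals
$$
-\sigma\int_0^{t/2}\int_0^{r(t/2-\tau)}\frac{\widehat G(t-\tau-y/r,k)}r\,\widehat h(\tau,k,y\theta)\,dy\,d\tau.
$$
We can pass to the limit in the inner integral by (A.1), because $h(\tau)$ is a Schwartz function, and then in the outer integral by (4.6). The term with $f_0$ is treated in the same way. The contribution of $g(\phi)$ is bounded by a multiple of $\int_0^\infty|k|\,|\widehat{g(\phi)}(s,k)|\,ds$, which tends to zero by (4.4) and dominated convergence. This proves the convergence, with
$$
\widehat\Psi(\xi)=\frac{B(\vartheta)}\alpha\exp\Big(-\frac{|\xi_\parallel|^3+Q/|\xi_\parallel|}\alpha\Big),\tag{A.2}
$$
where
$$
B(\vartheta)=\sigma\int_0^\infty\Big(\widehat f_0(0,y\vartheta)-\int_0^\infty\widehat h(\tau,0,y\vartheta)\,d\tau\Big)dy.
$$
By (4.6), the term with $h$ is $O(\varepsilon^2)$. For $f_0=aM(x)M(v)$ we get $B=\sigma a\sqrt{\pi/2}+O(a^2)$, which is nonzero for small $a\ne0$. $\square$

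## Appendix B. Verification of (H) for Maxwellians

We prove Corollary 1.2 by the Nyquist argument of [14]. Let $\mu_\theta(y)$ be the integral of $\mu$ over $\{v\cdot\theta=y\}$. In both examples it is even. We have
$$
P(z,\theta)=1-\sigma\int\frac{\mu_\theta'(y)}{y-iz}\,dy\quad(\operatorname{Re}z>0),\qquad\operatorname{Im}P(i\omega,\theta)=-\sigma\pi\mu_\theta'(-\omega).
$$
In particular, $\partial_zP(0,\theta)=\sigma\pi\mu_\theta''(0)$, and $P(i\omega,\theta)$ is real only if $y_0=-\omega$ is a critical point of $\mu_\theta$. In that case
$$
P(i\omega,\theta)=1+\sigma\int\frac{\mu_\theta(y_0)-\mu_\theta(y)}{(y-y_0)^2}\,dy.
$$
In (b) the only critical point is $0$. In (a) every other critical point is a global maximum, so that $P>1$ there.

Suppose that $P(0,\theta)\ge0$ for all $\theta$. Then the curve $P(i\mathbb R,\theta)$ avoids $(-\infty,0)$. Since $P\to1$ as $|z|\to\infty$, the argument principle shows that $P$ takes no negative value in $\operatorname{Re}z>0$. By the open mapping theorem it does not vanish there either. Hence $r^2+P$ can vanish only at $r=z=0$. If $P(0,\theta)>0$ for all $\theta$, then (P) follows by compactness.

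Suppose instead that
$$
0\le P(0,\theta)\asymp|\theta_\perp|^2,\qquad\text{and}\qquad\sigma\mu_\theta''(0)>0\ \text{ for }\theta\in W.\tag{B.1}
$$
For $\theta$ near $W$ and small $z$,
$$
r^2+P(z,\theta)=r^2+P(0,\theta)+\sigma\pi\mu_\theta''(0)z+O(|z|^2).
$$
Since $|p+z|\asymp p+|z|$ for $p\ge0$ and $\operatorname{Re}z\ge0$, this gives (H) with $c=0$ near the zero set. Elsewhere (H) follows by compactness.

Finally, if $P(0,\theta)<0$ for some $\theta$, there is a growing mode, because $P(z,\theta)$ is real for $z>0$ and tends to $1$.

**a)** Here $P(0,\theta)=1-\nu\Phi(u|\theta_1|)$, where
$$
\Phi(b)=-\int_0^\infty se^{-s^2/2}\cos(bs)\,ds=bJ(b)-1,\qquad J(b)=e^{-b^2/2}\int_0^be^{y^2/2}\,dy.
$$
From $J'=1-bJ$ we get $\Phi'=b-(b^2-1)J$. Since $0<J<b$, we have $\Phi<0<\Phi'$ on $(0,1]$. For $b>1$,
$$
\Big(\frac{e^{b^2/2}\Phi'}{b^2-1}\Big)'=-\frac{2e^{b^2/2}}{(b^2-1)^2}.
$$
Thus $\Phi'$ has exactly one zero $b_*>1$, is positive on $(0,b_*)$, and is negative afterwards. As $\Phi(\infty)=0$, the maximum $\Phi(b_*)$ is positive, and we set $\nu_*=1/\Phi(b_*)$.

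For $\nu<\nu_*$ we have $P(0,\theta)>0$ for all $u$ and $\theta$. For $\nu>\nu_*$ define $u_c\in(1,b_*)$ by $\nu\Phi(u_c)=1$. Then $\min_\theta P(0,\theta)$ is positive for $u<u_c$ and negative for $u>u_c$. At $u=u_c$ we have $P(0,\theta)\asymp1-|\theta_1|$, because $\Phi'(u_c)>0$. Also $\mu_{\pm e_1}''(0)>0$, because $u_c>1$. So (B.1) holds with $W=\mathbb Re_1$.

**b)** Here $P(0,\theta)=1-\nu/(\theta\cdot\Sigma\theta)$ and $\mu_\theta''(0)<0$. The threshold is therefore reached when $\nu$ is the smallest eigenvalue of $\Sigma$, and (B.1) then holds with $W$ the corresponding eigenspace. We have $d+m\ge4$ unless $d=3$ and $W=\mathbb R^3$. $\square$

## Appendix C. The isotropic Maxwellian in three dimensions

The solutions of Theorem 1.1 satisfy $\|\phi(t)\|_{H^1}\to0$, by the bound on $\delta$, Sobolev's inequality, and interpolation. We show that in the excluded case this can fail for data which are small in a weaker norm. The argument uses an energy–Casimir functional, a standard tool in stellar dynamics, cf. [5].

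**Proposition C.1.** *Let $d=3$, $\sigma=-1$, $g=0$, and $\mu=M$. There are Schwartz functions $f_0\ge0$, arbitrarily small in $L^1\cap L^\infty$, for which $\|\phi(t)\|_{H^1}$ is bounded away from zero on the whole interval of existence.*

**Proof.** Define a convex function $\mathcal C$ by $\mathcal C(0)=0$ and $\mathcal C'(y)=\min\{\log(y/M(0)),0\}$. Then $\mathcal C'(M(v))=-|v|^2/2$. The functional
$$
\mathcal E(f)=\iint\big(\mathcal C(M+f)-\mathcal C(M)-\mathcal C'(M)f\big)\,dx\,dv-\frac12\|\phi\|_{H^1}^2
$$
is the sum of the energy and a Casimir integral, and so it is conserved. The integrals converge, since $M+f\ge M(V(0))$ implies $|\mathcal C'(M+f)|\le C(t)\langle v\rangle^2$. By convexity the first term is nonnegative, so $\|\phi(t)\|_{H^1}^2\ge-2\mathcal E(f_0)$. It suffices to find small data with $\mathcal E(f_0)<0$.

Take $0\le\chi\in C_c^\infty(\mathbb R^3)$ with $\int\chi=1$. For small $a>0$ and large $R$ put
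$$
f_0=\chi(x/R)\big(AM(v)+a\chi(v/L)\big),\qquad A=aR^{-3},\qquad L^2=A\|\chi\|_2^2.
$$
Then $\|f_0\|_1+\|f_0\|_\infty\le Ca$, and $\rho_0=(A+b)\chi(x/R)$ with $b=aL^3\le A$. Because $\mathcal C'\le0$ and $\mathcal C''(y)\le1/y$, the first term of $\mathcal E(f_0)$ is at most
$$
R^3\Big(\tfrac12A^2\|\chi\|_2^2+\tfrac12bL^2\int|v|^2\chi\,dv\Big).
$$
Moreover,
$$
\|\phi(0)\|_{H^1}^2=\int\rho_0\,(1-\Delta)^{-1}\rho_0\,dx\ge\|\rho_0\|_2^2-\|\nabla\rho_0\|_2^2.
$$
We choose $\chi$ supported in the unit ball, so that $\int|v|^2\chi\,dv\le1$. Then
$$
\mathcal E(f_0)\le R^3\Big(-\tfrac12Ab\|\chi\|_2^2+2A^2R^{-2}\|\nabla\chi\|_2^2\Big)=R^3A^2\big(-c_1a^{3/2}R^{-3/2}+c_2R^{-2}\big),
$$
with $c_1,c_2>0$ depending only on $\chi$. For every $a>0$ this is negative once $R$ is large enough. $\square$
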